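\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}
\title{\Large\bf Bounding $R_D$ and $R_{D^*}$ in a Left-Right model with an Inverse Seesaw for arbitrary right-handed mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much the charged Higgs boson can enhance $R_D$ and $R_{D^*}$ in the left-right model with one bidoublet and an inverse seesaw. We show that the top mass enhancement behind the explanation proposed by Ezzat, Faisel and Khalil is absent in the quark mass basis. We then derive an inequality that bounds the scalar $b\to c\tau\nu$ coefficients by $(m_b\mp m_c)/m_t$ times the $b\to(s,d)\tau\ell$ coefficients. It holds for every right-handed quark mixing matrix, including those that cancel tree-level $K$ and $B$ mixing, and its constant is optimal to within $1.5\%$. We extend it to arbitrary neutral scalar mixing, using perturbative unitarity and the $\rho$ parameter to control the spectrum. For $m_{H^\pm}\geq200$ GeV, the limits on rare $B$ decays restrict the enhancement of $R_D$ to $5\%$ and that of $R_{D^*}$ to $0.6\%$. The nominal world average requires $21\%$ and $10\%$. A second bidoublet removes the inequality.
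\end{abstract}

\section{Introduction}

Lepton universality in $b\to c$ transitions is tested by the ratios
\be
R_{D^{(*)}}=\frac{\BR(B\to D^{(*)}\tau\nu)}{\BR(B\to D^{(*)}l\nu)}\,,\qquad l=e,\mu .
\ee
The preliminary 2026 average of HFLAV and the Standard Model (SM) predictions are \cite{HFLAV}
\begin{align}
R_D&=0.359\pm0.024\,, & R_{D^*}&=0.280\pm0.011\,,\label{data}\\
R_D^{\rm SM}&=0.296\pm0.004\,, & R_{D^*}^{\rm SM}&=0.254\pm0.005\,.
\end{align}
The central values exceed the SM by $21\%$ and $10\%$. A preliminary BaBar result, not included in Eq.~(\ref{data}), would lower the averages to $0.337\pm0.022$ and $0.262\pm0.010$ \cite{Shi}.

The earlier work closest to our study falls into three groups:
\begin{itemize}
\item \textit{Two Higgs doublets with free couplings.} The coupling $\bar c_Lb_RH^+$ is tied by $SU(2)_L$ to $B_s$ mixing and to $B_s\to\tau^+\tau^-$ \cite{Cline,IguroTobe}. The coupling $\bar c_Rb_LH^+$ has no such partner. It can fit the anomalies \cite{Iguro22,BIZ,IKW}, although it is under strong pressure from the LHC \cite{Iguro23}.

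\item \textit{Left-right models.} With one bidoublet, the Higgs couplings to quarks are fixed by $\tan\beta$, the quark masses and the mixing matrices $V$ and $V^R$ of the two chiralities. For $V^R\simeq V$, meson mixing pushes the second doublet above about 10 TeV \cite{GM}. General $V^R$ was studied in Ref.~\cite{BBGH}, and leptonic $B$ decays in left-right models with several doublets in Ref.~\cite{IMOS}. Branco, Das, Levy and Pal \cite{BDLP} found a $V^R$ for which tree-level $K$, $B_d$ and $B_s$ mixing all cancel. It has $|V^R_{cb}|\simeq1$, which maximizes the effect on $b\to c\tau\nu$. The usual mass bound therefore does not settle the question.

\item \textit{The left-right model with an inverse seesaw (LRIS).} Ezzat, Faisel and Khalil \cite{EFK} reported that a charged Higgs of 200--400 GeV, with a complex $V^R$, accommodates both ratios within $2\sigma$. Their result is based on a scan over a two-parameter texture of $V^R$.
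\end{itemize}

In this work we treat the whole parameter space of the LRIS analytically, and we reach the opposite conclusion to Ref.~\cite{EFK}. The reason can be stated briefly. A $cb$ coupling of the charged Higgs is of order $m_bV^R_{cb}/v$. Unitarity of $V^R$ then forces neutral $bs$ or $bd$ couplings of order $m_tV^R_{cb}/v$. The same lepton coupling multiplies both. Any effect in $b\to c\tau\nu$ thus comes with a $b\to(s,d)\tau\tau$ amplitude about $m_t/m_b\simeq60$ times larger.

The Yukawa couplings that we use are standard, and unitarity of a right-handed mixing matrix has been used for charged Higgs sum rules in models of spontaneous CP violation \cite{NTZ}. Our new results are the inequalities (\ref{sharp}) and (\ref{master}), the bound (\ref{rho}) on the neutral spectrum, and the limits in Table~\ref{tab}. We know of no earlier bound on $R_{D^{(*)}}$ in this model that holds for all $V^R$.

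In Sec.~\ref{model} we obtain the scalar couplings in the mass basis. In Sec.~\ref{ham} we derive the Wilson coefficients and the inequalities among them. Sec.~\ref{nums} gives the numerical limits, and Sec.~\ref{conc} our conclusion. The decay rates and the bounds on the scalar spectrum are derived in the appendix.

\section{\label{model}Scalar couplings in the LRIS model}

The gauge group is $SU(3)_C\times SU(2)_L\times SU(2)_R\times U(1)_{B-L}$. The scalars are a bidoublet $\phi$ and an $SU(2)_R$ doublet $\chi_R$ with vacuum expectation value $v_R/\sqrt2$. Singlet fermions pair with the right-handed neutrinos and generate the light neutrino masses through the inverse seesaw \cite{EFK}. The bidoublet couples as
\be
-\mathcal L_Y=\bar Q_L(y^Q\phi+\tilde y^Q\tilde\phi)Q_R+\bar L_L(y^L\phi+\tilde y^L\tilde\phi)L_R+h.c.,\qquad \tilde\phi=\tau_2\phi^*\tau_2 .
\ee
The Yukawa matrices and the renormalizable scalar potential are arbitrary, and may violate CP. By rephasing $\phi$, and exchanging it with $\tilde\phi$ if needed, we can take $\langle\phi\rangle=v\,\mathrm{diag}(s_\beta,c_\beta)/\sqrt2$ with $v=246$ GeV and $0\le\beta<\pi/4$. Here $s_x=\sin x$ and $c_x=\cos x$. The value $\beta=\pi/4$ would give equal up and down quark masses.

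As in Ref.~\cite{EFK}, we match at tree level and include QCD running. We drop corrections of order $v^2/v_R^2$. These include $W'$ exchange, $W$--$W'$ mixing, light-heavy neutrino mixing and the $\chi_R^\pm$ component of $H^\pm$. All scalars and heavy neutrinos are taken to be much heavier than the $B$ mesons. Nothing below changes if $\chi_R$ is replaced by an $SU(2)_R$ triplet, or if neutral singlet scalars are added.

In terms of two $SU(2)_L$ doublets, $\phi=(\tilde\Phi_1,\Phi_2)$ and $\tilde\phi=(\tilde\Phi_2,\Phi_1)$, where $\tilde\Phi_a=i\tau_2\Phi_a^*$. We define
\be
H_1=s_\beta\Phi_1+c_\beta\Phi_2\,,\qquad H_2=c_\beta\Phi_1-s_\beta\Phi_2=\begin{pmatrix}H^+\\ H^0\end{pmatrix}.
\ee
Only $H_1$ has a vacuum expectation value, and we write ${\rm Re}\,H_1^0=(v+h)/\sqrt2$. The quark mass matrices are
\be
M_u=\frac{v}{\sqrt2}(s_\beta y^Q+c_\beta\tilde y^Q)\,,\qquad M_d=\frac{v}{\sqrt2}(c_\beta y^Q+s_\beta\tilde y^Q)\,.
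\ee
The coefficients of $\bar Q_L\tilde H_2u_R$ and $\bar Q_LH_2d_R$ in $-\mathcal L_Y$ are, respectively,
\be
c_\beta y^Q-s_\beta\tilde y^Q=\kappa(M_d-s_{2\beta}M_u)\,,\qquad
c_\beta\tilde y^Q-s_\beta y^Q=\kappa(M_u-s_{2\beta}M_d)\,,
\ee
with $\kappa=\sqrt2/(vc_{2\beta})$. Let $M_{u,d}=U_L^{u,d}\,\hat m_{u,d}\,U_R^{u,d\dagger}$ with $\hat m_{u,d}$ diagonal, and let $V=U_L^{u\dagger}U_L^d$ and $V^R=U_R^{u\dagger}U_R^d$. Rotating all four chiral fields to the mass basis gives
\begin{align}
-\mathcal L_Y\supset{}& H^+\,\bar u\,(X^RP_R+X^LP_L)\,d+H^0\,\bar d\,Y^dP_R\,d\nonumber\\
&+H^+\,\bar\nu\,Y^eP_R\,\ell+\bar\ell\,\Big(Y^eH^0+\frac{\hat m_\ell}{v}\,h\Big)P_R\,\ell+h.c.,\label{yuk}
\end{align}
where
\begin{align}
X^R&=\kappa\,(\hat m_uV^R-s_{2\beta}V\hat m_d)\,,\qquad X^L=-\kappa\,(V^R\hat m_d-s_{2\beta}\hat m_uV)\,,\label{X}\\
Y^d&=\kappa\,(V^\dagger\hat m_uV^R-s_{2\beta}\hat m_d)\,.\label{Yd}
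\end{align}
These agree with Eqs.~(13c) and (36) of Ref.~\cite{BDLP}, up to field conventions. The lepton coupling is $Y^e=\kappa(M_D-s_{2\beta}\hat m_\ell)$, with $M_D$ the Dirac neutrino mass matrix. We treat $Y^e$ as an arbitrary complex matrix.

Eq.~(\ref{X}) shows that $X^{L,R}_{cb}$ contain only $m_b$ and $m_c$. In contrast, the effect found in Ref.~\cite{EFK} comes from a term in the $\bar c_Rb_L$ vertex proportional to $m_t$ times a right-handed mixing angle. That work uses the basis $U_L^u=U_R^d=1$, where $M_u=\hat m_uU_R^{u\dagger}$, and reads the vertex from the second column of this matrix. This column multiplies the second \emph{gauge} eigenstate of $u_R$. The rotation to the mass basis replaces $\hat m_uU_R^{u\dagger}$ by $\hat m_u$. The term in question is therefore part of the coupling to $t_R$, and it does not contribute to $b\to c$.

A symmetry confirms this to all orders. If $m_t$ is the only nonzero quark mass, $y^Q$ and $\tilde y^Q$ are proportional to the same matrix of rank one. The Lagrangian then has a $U(2)_L\times U(2)_R$ symmetry acting on the doublets that contain $u$ and $c$. The field $c_R$ transforms under $U(2)_R$ while $b_L$ does not, so $\bar c_Rb_L$ is forbidden. The bilinear $\bar c_Lb_R$ is forbidden in the same way by $U(2)_L$.

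We turn to the neutral scalars. Write $H^0=(\varphi_1+i\varphi_2)/\sqrt2$, and let $\mathcal M^2>0$ be the mass matrix of the physical real fields $\varphi_1,\varphi_2,h,{\rm Re}\,\chi_R^0,\dots$ Low energy processes depend on its inverse, whose entries we denote by $\langle\cdots\rangle$. We need
\be
D_0=\langle H^0H^{0*}\rangle\,,\qquad D_1=\langle H^0H^0\rangle\,,\qquad D_2=\langle H^0h\rangle\,.
\ee
Let $\lambda_1\ge\lambda_2>0$ be the eigenvalues of the $2\times2$ block $G_{ab}=\langle\varphi_a\varphi_b\rangle$. Then $D_0=(\lambda_1+\lambda_2)/2$ and $|D_1|=(\lambda_1-\lambda_2)/2$. We define an effective neutral mass $M$ and a ratio $r$ by
\be
\frac1{M^4}=D_0^2+|D_1|^2=\frac{\lambda_1^2+\lambda_2^2}{2}\,,\qquad r=\frac{M^2}{m_{H^\pm}^2}\,.
\ee
A degenerate doublet that does not mix has $r=1$. Finally, let $\Lambda^2$ be the larger eigenvalue of the $(\varphi_1,\varphi_2)$ block of $\mathcal M^2$. The matrix $G^{-1}$ equals this block minus a positive semidefinite matrix (it is a Schur complement). Hence
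\be
D_0-|D_1|=\lambda_2\ge1/\Lambda^2\,,\qquad M^2\le\Lambda^2 .\label{lam}
\ee

\section{\label{ham}The effective Hamiltonian and the bound on the Wilson coefficients}

The transition $b\to c\tau\nu_i$, with $i=e,\mu,\tau$, is described by
\be
\mathcal H_{eff}=2\sqrt2G_FV_{cb}\sum_i\Big[\delta_{i\tau}(\bar c\gamma_\mu P_Lb)(\bar\tau\gamma^\mu P_L\nu_i)+\big(g^{RL}_i\,\bar cP_Rb+g^{LL}_i\,\bar cP_Lb\big)(\bar\tau P_L\nu_i)\Big].
\ee
Integrating out $H^\pm$ in Eq.~(\ref{yuk}), we find for $g_i^\pm=g_i^{RL}\pm g_i^{LL}$
\be
g_i^\pm=\pm\frac{\kappa\,Y^{e*}_{i\tau}\,(m_b\mp m_c)\,(V^R_{cb}\pm s_{2\beta}V_{cb})}{2\sqrt2G_FV_{cb}\,m_{H^\pm}^2}\,.\label{g}
\ee
With the coefficients evaluated at $\mu=m_b$, the ratios are \cite{EFK,IKW}
\begin{align}
R_D/R_D^{\rm SM}&=1+1.49\,{\rm Re}\,g^+_\tau+1.02\sum_i|g_i^+|^2\,,\nonumber\\
R_{D^*}/R_{D^*}^{\rm SM}&=1+0.11\,{\rm Re}\,g^-_\tau+0.04\sum_i|g_i^-|^2\,.\label{RD}
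\end{align}
We keep the light lepton modes at their SM values. Scalar exchange interferes there only through $m_{e,\mu}$, and otherwise lowers the ratios.

The absence of $m_t$ in Eq.~(\ref{g}) does not by itself make the effect small. For $|V^R_{cb}|\simeq1$, as in Ref.~\cite{BDLP}, and $m_{H^\pm}=200$ GeV, one finds $|g_\tau^+|\simeq0.35\,|Y^e_{\tau\tau}|/c_{2\beta}$. We therefore need a constraint that no choice of $V^R$ can evade.

Consider the neutral transitions $b\to q$, with $q=d,s$, induced by one entry $Y^e_{ij}$. The lepton bilinears are $L_1=\bar\ell_iP_R\ell_j$ and $L_2=\bar\ell_jP_L\ell_i$. Integrating out the neutral scalars gives
\be
\mathcal L_{eff}=\sum_{q=d,s}\sum_{a=1,2}\big(C_{q,a}\,\bar qP_Rb+C'_{q,a}\,\bar qP_Lb\big)L_a+h.c.\label{Leff}
\ee
We collect the two values of $a$ into vectors, with Euclidean norm $\|\cdot\|$. Then
\be
\bC_q=Y^d_{qb}\,(w_1,w_2)\,,\qquad \bC'_q=Y^{d*}_{bq}\,(w_2^*,w_1^*)\,,
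\ee
where
\be
\bw_{ij}=(w_1,w_2)=\big(Y^e_{ij}D_1,\;Y^{e*}_{ij}D_0\big)+\delta_{ij}\,\frac{m_i}{v}\,D_2\,(1,1)\,.\label{w}
\ee
Since $\hat m_d$ is diagonal, Eq.~(\ref{Yd}) gives
\be
\|\bC_q\|=Z\,|n_{qb}|\,,\qquad\|\bC'_q\|=Z\,|n_{bq}|\,,\qquad Z=\kappa m_t\|\bw_{ij}\|\,,\qquad n=\frac{V^\dagger\hat m_uV^R}{m_t}\,.\label{Z}
\ee
The operators in Eq.~(\ref{Leff}) have the same QCD anomalous dimension as the scalar operators in $\mathcal H_{eff}$. The relations below thus hold at $\mu=m_b$, provided that ratios of quark masses are taken at a common scale.

We now use the unitarity of $V$ and $V^R$. Define
\be
s_L^2=1-|V_{tb}|^2\,,\qquad s_R^2=1-|V^R_{tb}|^2\,,\qquad\sigma^2=s_L^2+s_R^2\,,\qquad\epsilon=m_c/m_t\,.
\ee
The third columns of the two matrices give $|V_{cb}|\le s_L$ and $|V^R_{cb}|\le s_R$. The third rows give $|V_{td}|^2+|V_{ts}|^2=s_L^2$ and $|V^R_{td}|^2+|V^R_{ts}|^2=s_R^2$. We split $n$ as
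\be
n_{jk}=V_{tj}^*V^R_{tk}+e_{jk}\,,\qquad e_{jk}=\sum_{p=u,c}\frac{m_p}{m_t}V^*_{pj}V^R_{pk}\,.
\ee
The rows of $V^R$, and those of $V$, are orthonormal. Hence
\be
\sum_k|e_{bk}|^2\le\epsilon^2s_L^2\,,\qquad\sum_j|e_{jb}|^2\le\epsilon^2s_R^2\,.\label{e}
\ee
Let $N$ be the norm of the vector $(n_{db},n_{sb},n_{bd},n_{bs})$. The top quark part of this vector has squared norm $\sigma^2-2s_L^2s_R^2$, which lies between $(1-2s_L^2)\sigma^2$ and $\sigma^2$. By Eq.~(\ref{e}), the remainder has norm at most $\epsilon\sigma$. With $s_L\le0.043$ and $\epsilon=0.0037$, the triangle inequality gives
\be
0.994\,\sigma\le N\le1.004\,\sigma\,.\label{N}
\ee
The Cauchy--Schwarz inequality gives $|V^R_{cb}\pm s_{2\beta}V_{cb}|\le\sqrt{1+s_{2\beta}^2}\;\sigma$.

Suppose first that $i\neq\tau$ or $D_2=0$. Then $\|\bw_{i\tau}\|=|Y^e_{i\tau}|/M^2$. Combining Eqs.~(\ref{g}), (\ref{Z}) and (\ref{N}), we obtain
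\be
\boxed{\;|g_i^\pm|\le\frac{m_b\mp m_c}{m_t}\;\frac{r\,\sqrt{1+s_{2\beta}^2}}{0.994\times2\sqrt2G_F|V_{cb}|}\,\Big[\sum_{q=d,s}\big(\|\bC_q\|^2+\|\bC'_q\|^2\big)\Big]^{1/2}\;}\label{sharp}
\ee
where the coefficients are those of the $(i,\tau)$ channel. The matrix $V^R$, the lepton couplings and the factor $1/c_{2\beta}$ have all dropped out.

This inequality is essentially optimal. For $s_{2\beta}\ge|V_{cb}|$, choose $V^R_{ub}=0$ and $V^R_{cb}=\pm V_{cb}/s_{2\beta}$. Then $\sigma\le s_L\sqrt{1+s_{2\beta}^2}/s_{2\beta}$, so that
\be
|V^R_{cb}\pm s_{2\beta}V_{cb}|\ge\frac{|V_{cb}|}{s_L}\sqrt{1+s_{2\beta}^2}\;\sigma\,.
\ee
Since $|V_{cb}|/s_L\ge0.995$, the upper bound in Eq.~(\ref{N}) shows that the left side of Eq.~(\ref{sharp}) is at least $0.985$ times the right side.

Next we express the bound through measured decays. The modes $B_q\to\ell_i\ell_j$ probe $\bC_q-\bC_q'$, while $B\to K\ell_i\ell_j$ probes $\bC_s+\bC_s'$. Suppose that in a given channel
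\be
\|\bC_s-\bC'_s\|\le A_s\,,\quad\|\bC_s+\bC'_s\|\le A_K\,,\quad\|\bC_d-\bC'_d\|\le A_d\,,\qquad\mathcal A^2\equiv\frac{A_s^2+A_K^2}{2}+A_d^2\,.\label{A}
\ee
No limit on $\bC_d+\bC_d'$ will be needed, because $n_{db}$ is CKM suppressed. Eq.~(\ref{e}), together with $|V^R_{tb}|\ge1-s_R$, gives
\begin{align}
|V_{tb}|\,s_R&\le\sqrt{|n_{bs}|^2+|n_{bd}|^2}+\epsilon s_L\,,\label{i1}\\
|V_{ts}|&\le|n_{sb}|+(|V_{ts}|+\epsilon)\,s_R\,,\label{i2}\\
|n_{db}|&\le|V_{td}|+\epsilon s_R\,.\label{i3}
\end{align}
Put $x=\|\bC_s\|$ and $z=(\|\bC'_s\|^2+A_d^2)^{1/2}$. The parallelogram law gives $x^2+z^2\le\mathcal A^2$. Moreover, $Z|n_{bd}|\le A_d+Z|n_{db}|$, and hence
\be
Z\sqrt{|n_{bs}|^2+|n_{bd}|^2}\le z+Z|n_{db}|\,.
\ee
We use $|V_{tb}|\ge0.999$, $|V_{ts}|\le0.042$, $|V_{td}/V_{ts}|\le0.215$ and $|V_{cb}/V_{ts}|\le1.02$ \cite{PDG}. Eqs.~(\ref{i1})--(\ref{i3}) then become
\be
0.995\,Zs_R\le z+0.22\,Z|V_{ts}|\,,\qquad Z|V_{ts}|\le x+0.046\,Zs_R\,.
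\ee
These imply $Zs_R\le1.016z+0.224x$ and $Z|V_{ts}|\le0.047z+1.011x$. Therefore, in every lepton channel and for every $V^R$,
\be
\kappa m_t\,\|\bw_{ij}\|\,\big(|V^R_{cb}|+|V_{cb}|\big)\le1.064\,z+1.256\,x\le1.65\,\mathcal A\,.\label{flav}
\ee

It remains to allow for $D_2\neq0$. The second term in Eq.~(\ref{w}) could then cancel part of the first in the $\tau\tau$ channel. This term is proportional to the lepton mass, so it can be eliminated with the help of the $\mu\mu$ channel. Eq.~(\ref{w}) gives
\be
\frac{|Y^e_{\tau\tau}|}{M^2}\le\|\bw_{\tau\tau}\|+\sqrt2\,\frac{m_\tau}{v}|D_2|\,,\qquad
\sqrt2\,\frac{m_\mu}{v}|D_2|\le\|\bw_{\mu\mu}\|+\frac{|Y^e_{\mu\mu}|}{M^2}\,.
\ee
The difference $w_1-w_2$ does not depend on $D_2$. By Eq.~(\ref{lam}), its modulus in the $\mu\mu$ channel is at least $|Y^e_{\mu\mu}|/\Lambda^2$. Thus $|Y^e_{\mu\mu}|\le\sqrt2\Lambda^2\|\bw_{\mu\mu}\|$, and
\be
|Y^e_{\tau\tau}|\le M^2\|\bw_{\tau\tau}\|+\frac{m_\tau}{m_\mu}\big(M^2+\sqrt2\Lambda^2\big)\|\bw_{\mu\mu}\|\,.
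\ee
We insert this in Eq.~(\ref{g}) and apply Eq.~(\ref{flav}) to each term. The result is
\be
\boxed{\;|g_i^\pm|\le\frac{m_b\mp m_c}{m_t}\;\frac{1.65}{2\sqrt2G_F|V_{cb}|}\left[r\,\mathcal A_\tau+\frac{m_\tau}{m_\mu}\Big(r+\frac{\sqrt2\Lambda^2}{m_{H^\pm}^2}\Big)\mathcal A_\mu\right]\;}\label{master}
\ee
Here $\mathcal A_\tau$ is a common upper limit on $\mathcal A$ in the $\tau\tau$, $\mu\tau$ and $e\tau$ channels, and $\mathcal A_\mu$ is the limit in the $\mu\mu$ channel. Eq.~(\ref{master}) holds for any $V^R$, $\beta$, $Y^e$ and $\mathcal M^2$. The term with $\mathcal A_\mu$ can be omitted when $D_2=0$.

\section{\label{nums}Numerical results and analysis}

All numbers in this section follow from closed expressions, and no scan is involved. We impose the $90\%$ C.L. limits \cite{LHCb,BelleK}
\begin{gather}
\BR(B_s\to\tau^+\tau^-)<5.2\times10^{-3}\,,\qquad\BR(B_d\to\tau^+\tau^-)<1.6\times10^{-3}\,,\nonumber\\
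\BR(B^+\to K^+\tau^+\tau^-)<5.6\times10^{-4}\,,\label{lims}
\end{gather}
and the limits on the corresponding $\mu\tau$, $e\tau$ and $\mu\mu$ modes. We treat them as hard cuts, and we assume that the experimental efficiencies apply to scalar operators. Appendix~\ref{rates} shows that they give
\be
\mathcal A_\tau=5.3\times10^{-7}\GeV^{-2}\,,\qquad\mathcal A_\mu=1.3\times10^{-9}\GeV^{-2}\,.\label{Anum}
\ee
With $|V_{cb}|=0.041$, $m_b/m_t=0.017$ and $m_c/m_t=0.0037$, Eq.~(\ref{master}) becomes
\be
|g_i^+|\le0.0086\,\hat r\,,\qquad|g_i^-|\le0.0134\,\hat r\,,\qquad\hat r=1.042\,r+0.06\,\frac{\Lambda^2}{m_{H^\pm}^2}\,.\label{gnum}
\ee
When $D_2=0$, one may take $\hat r=r$.

The only remaining way to enlarge $g^\pm_i$ is to make the neutral scalars much heavier than $H^\pm$. Two constraints, derived in Appendix~\ref{spec}, prevent this. First, tree-level perturbative unitarity requires
\be
\Lambda^2\le m_{H^\pm}^2+\frac{8\pi}{3}v^2\le m_{H^\pm}^2+(713\GeV)^2\,.\label{unit}
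\ee
Second, let $\Delta\rho_S$ be the contribution to the $\rho$ parameter from loops of two scalars. For arbitrary neutral mixing, either $r\le2$ or
\be
\Delta\rho_S\ge\frac{m_{H^\pm}^2}{16\pi^2v^2}\Big(1+r-\frac{2r\ln r}{r-1}\Big)\,.\label{rho}
\ee
The right side increases with $r$. The electroweak fit gives $\rho-1\simeq(3\pm2)\times10^{-4}$ \cite{PDG}. We require only
\be
\Delta\rho_S\le2\times10^{-3}\,,\label{rhomax}
\ee
which leaves room for negative contributions of more than $10^{-3}$ from other sources, such as gauge boson mixing.

Table~\ref{tab} lists the resulting limits. The last two columns follow from Eq.~(\ref{RD}), with all three neutrino flavors set to their maximum. The bounds do not increase with $m_{H^\pm}$, so each row covers all heavier masses.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
 & $r$ & $\hat r$ & $|g_i^+|$ & $|g_i^-|$ & $R_D/R_D^{\rm SM}-1$ & $R_{D^*}/R_{D^*}^{\rm SM}-1$\\
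\hline
$m_{H^\pm}\ge80$ GeV & 6.4 & 11.5 & 0.099 & 0.155 & $18\%$ & $2.0\%$\\
$m_{H^\pm}\ge150$ GeV & 3.3 & 4.9 & 0.043 & 0.066 & $7.0\%$ & $0.8\%$\\
$m_{H^\pm}\ge200$ GeV & 2.6 & 3.6 & 0.031 & 0.049 & $5.0\%$ & $0.6\%$\\
$m_{H^\pm}\ge300$ GeV & 2.0 & 2.5 & 0.022 & 0.034 & $3.5\%$ & $0.4\%$\\
\hline
Degenerate, unmixed & 1 & 1 & 0.0086 & 0.0134 & $1.4\%$ & $0.15\%$\\
\hline
\end{tabular}
\caption{Upper limits valid for all $V^R$, $\tan\beta$ and lepton Yukawa couplings. The first four rows allow any scalar potential that satisfies Eqs.~(\ref{unit}) and (\ref{rhomax}). The last row holds for any mass.\label{tab}}
\end{table}

For $m_{H^\pm}\ge200$ GeV and central SM values, we find
\be
R_D\le0.311\,,\qquad R_{D^*}\le0.256\,.
\ee
The model thus supplies less than a quarter of the excess in $R_D$ in Eq.~(\ref{data}), and about $6\%$ of the excess in $R_{D^*}$. The conclusion for $R_{D^*}$ does not depend on the $\rho$ parameter. Eqs.~(\ref{lam}) and (\ref{unit}) alone give $\hat r\le15.2$ in this mass range, which limits its enhancement to $2.8\%$. We do not claim that the entries of Table~\ref{tab} can be reached. Meson mixing, $b\to s\gamma$ and collider searches have not been used, and can only lower them.

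The six benchmark points of Ref.~\cite{EFK} have $m_{H^\pm}$ between 204 and 400 GeV, and $R_{D^*}\ge0.27$. This is an enhancement of at least $6\%$, ten times our limit. They also have $\BR(B_c\to\tau\nu)$ between $34\%$ and $50\%$. With the expression used there,
\be
\BR(B_c\to\tau\nu)=2.25\%\times\sum_i\big|\delta_{i\tau}+4.065\,g_i^-\big|^2\,,\label{Bc}
\ee
we find instead $\BR(B_c\to\tau\nu)<3.5\%$.

Finally, we show that the restriction to one bidoublet is essential. Take $H_2$ heavy, and add a second bidoublet $\phi'=(\tilde\eta,\zeta)$ with
\be
-\mathcal L'=\big(y_Q\,\bar Q_{L3}\,\phi'\,Q_{R2}+y_\tau\,\bar L_{L3}\,\tilde\phi'\,L_{R3}+h.c.\big)+m_\eta^2\,{\rm Tr}\,\phi'^\dagger\phi'+\alpha'\,\chi_R^\dagger\phi'^\dagger\phi'\chi_R\,.
\ee
Here $Q_{L3}$, $Q_{R2}$ and $L_{3}$ are the doublets that contain the mass eigenstates $b_L$, $c_R$ and $\tau$. For positive $m_\eta^2$ and $\alpha'$, the field $\phi'$ has no vacuum expectation value and does not mix at tree level. The doublet $\eta$ has mass $m_\eta$, while $m_\zeta^2=m_\eta^2+\alpha'v_R^2/2$. The field $\eta^0$ couples only to up-type quarks and to $\tau$, and $\zeta^0$ only to down-type quarks and neutrinos. Hence $\phi'$ generates no tree-level $b\to q\tau\tau$ amplitude, while $\eta^\pm$ exchange gives
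\be
g_\tau^{LL}=\frac{y_Q^*\,y_\tau^*}{2\sqrt2G_FV_{cb}\,m_\eta^2}\,.
\ee
By Eq.~(\ref{RD}), the value $g_\tau^{LL}(m_b)=-0.558\pm0.844\,i$ reproduces both central values in Eq.~(\ref{data}). It corresponds to $|y_Qy_\tau|\simeq0.035$ for $m_\eta=200$ GeV, and to $\BR(B_c\to\tau\nu)\simeq51\%$. At low energy this is the known two-doublet solution \cite{Iguro22,IKW}. It inherits the collider constraints of Ref.~\cite{Iguro23}, and we make no claim that it passes them.

\section{\label{conc}Conclusion}

We have bounded the charged Higgs contribution to $R_D$ and $R_{D^*}$ in the LRIS model for an arbitrary right-handed mixing matrix. In the mass basis, the $cb$ couplings are proportional to $m_b$ and $m_c$, while the neutral $bs$ and $bd$ couplings are proportional to $m_t$. Unitarity of $V^R$ ties the two together through Eq.~(\ref{sharp}), whose constant is optimal to within $1.5\%$.

Including scalar mixing and lepton flavor violation, the enhancements are at most $5\%$ for $R_D$ and $0.6\%$ for $R_{D^*}$ when $m_{H^\pm}\ge200$ GeV. This excludes the explanation proposed in Ref.~\cite{EFK}, as well as its extension to any other texture of $V^R$. The main term in the bound scales as the square root of the limits on $B_{s,d}\to\tau^+\tau^-$ and $B\to K\tau^+\tau^-$, so it will improve with data from LHCb and Belle II.

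\appendix
\section{Decay rates and scalar spectrum}

\subsection{\label{rates}Limits from rare $B$ decays}

For the current $\bar\tau(x_1P_R+x_2P_L)\tau$, the squared matrix element summed over spins is
\be
(q^2-2m_\tau^2)\|\mathbf x\|^2-4m_\tau^2\,{\rm Re}(x_1x_2^*)\ge q^2\beta_\tau^2\,\|\mathbf x\|^2\,,\qquad\beta_\tau^2=1-\frac{4m_\tau^2}{q^2}\,.
\ee
Phase space supplies one more factor of $\beta_\tau$. The hadronic matrix elements are
\be
|\langle0|\bar q\gamma_5b|\bar B_q\rangle|=\frac{f_{B_q}m_{B_q}^2}{m_b+m_q}\,,\qquad
\langle\bar K|\bar sb|\bar B\rangle=\frac{m_B^2-m_K^2}{m_b-m_s}\,f_0(q^2)\,.
\ee
The scalar contributions to the widths therefore satisfy
\begin{align}
\Gamma(B_q\to\tau\tau)&\ge\frac{f_{B_q}^2m_{B_q}^5\beta_\tau^3}{64\pi(m_b+m_q)^2}\,\|\bC_q-\bC'_q\|^2\,,\label{r1}\\
\Gamma(B\to K\tau\tau)&\ge\frac{I}{1024\pi^3m_B^3}\Big(\frac{m_B^2-m_K^2}{m_b-m_s}\Big)^2\|\bC_s+\bC'_s\|^2\,,\label{r2}
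\end{align}
where
\be
I=\int_{4m_\tau^2}^{t_-}dq^2\,q^2\beta_\tau^3f_0^2(q^2)\sqrt{(t_+-q^2)(t_--q^2)}\,,\qquad t_\pm=(m_B\pm m_K)^2 .
\ee
We take $f_0=0.30/(1-q^2/37.46\GeV^2)$. This is the fit of Ref.~\cite{BZ}, with its normalization lowered from $0.33$ to be conservative. At $q^2=14,16,18,20,22\GeV^2$ the integrand equals $1.3$, $4.6$, $8.5$, $11.5$, $10.3\GeV^4$, and $I\simeq70\GeV^6$.

The other inputs are $f_{B_s}=0.2303$ GeV and $f_{B_d}=0.190$ GeV \cite{FLAG}, the masses $m_b(m_b)=4.18$ GeV and $m_s(m_b)=0.08$ GeV, and the lifetimes $1.517$ ps for $B_d$ and $1.638$ ps for $B^+$ \cite{PDG}. For $B_s$ we use the shorter of the two lifetimes, $1.43$ ps, which gives a lower bound on the time-integrated rate. With the coefficients in GeV$^{-2}$, we obtain
\begin{align}
\BR(B_s\to\tau\tau)&\ge5.9\times10^{10}\,\|\bC_s-\bC_s'\|^2\,,\nonumber\\
\BR(B_d\to\tau\tau)&\ge3.9\times10^{10}\,\|\bC_d-\bC_d'\|^2\,,\\
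\BR(B^+\to K^+\tau\tau)&\ge1.66\times10^{9}\,\|\bC_s+\bC_s'\|^2\,.\nonumber
\end{align}
The short-distance SM amplitudes are below $2\%$ of those that saturate Eq.~(\ref{lims}). Allowing for destructive interference and rounding up, we find
\be
(A_s,A_K,A_d)=(3.1,\;6.0,\;2.1)\times10^{-7}\GeV^{-2}\,.
\ee
This gives $\mathcal A_\tau$ in Eq.~(\ref{Anum}).

In the $e\tau$ and $\mu\tau$ channels we neglect the light lepton mass. The operators induced by $Y^e_{\tau i}$ then do not interfere with those induced by $Y^e_{i\tau}$, and can only increase the rate. The factor $\beta_\tau^3$ is replaced by $(1-m_\tau^2/q^2)^2\ge\beta_\tau^3$. Thus Eqs.~(\ref{r1}) and (\ref{r2}) also hold for these modes, summed over charges. Their experimental limits are all below those in Eq.~(\ref{lims}). They are at most $1.4\times10^{-3}$ for $B_s$, $1.6\times10^{-5}$ for $B_d$, and $3\times10^{-5}$ for each charge assignment in $B^+\to K^+\tau l$ \cite{BelleLFV}. The same $\mathcal A_\tau$ therefore applies.

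For $b\to s\mu\mu$ we use the $95\%$ intervals in Table 3 of Ref.~\cite{BBJ}, which allow for complex coefficients. In the notation used there, the real and imaginary parts of $\mathcal C_S+\mathcal C_{S'}$ and $\mathcal C_P+\mathcal C_{P'}$ are bounded in modulus by $(0.69,0.68,0.82,0.68)$. Those of the differences are bounded by $(0.14,0.12,0.26,0.16)$. To convert to our norms, we add each set in quadrature and multiply by
\be
\sqrt2\times\frac{4G_F}{\sqrt2}\frac{\alpha_e}{4\pi}|V_{tb}V_{ts}|\simeq\sqrt2\times8.6\times10^{-10}\GeV^{-2}.
\ee
This gives $A_K=1.76\times10^{-9}\GeV^{-2}$ and $A_s=0.44\times10^{-9}\GeV^{-2}$. The loose limit $\BR(B_d\to\mu\mu)<10^{-9}$ \cite{PDG}, with a SM value of $10^{-10}$, gives $A_d=0.14\times10^{-9}\GeV^{-2}$ through the analogue of Eq.~(\ref{r1}). Together these give $\mathcal A_\mu$ in Eq.~(\ref{Anum}).

\subsection{\label{spec}Perturbative unitarity and the $\rho$ parameter}

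The only terms of the potential that split the neutral and charged components of $H_2$ are $Z_4|H_1^\dagger H_2|^2$ and $\frac12Z_5(H_1^\dagger H_2)^2+h.c.$ Hence
\be
\Lambda^2=m_{H^\pm}^2+\tfrac12v^2(Z_4+|Z_5|)\,.
\ee
Let $Z_3$ be the coefficient of $|H_1|^2|H_2|^2$. The combinations $Z_3-Z_4$ and $Z_3+2Z_4+3|Z_5|$ are expectation values of the Hermitian matrix of high energy scalar scattering amplitudes in normalized states \cite{GI}. Tree-level unitarity bounds their moduli by $8\pi$, whatever the other couplings are. Taking their difference gives $Z_4+|Z_5|\le16\pi/3$, which is Eq.~(\ref{unit}).

To derive Eq.~(\ref{rho}), expand $\varphi_a=\sum_k(u_k)_aS_k$ in neutral mass eigenstates $S_k$ of mass $\mu_k$. The real two-component vectors $u_k$ satisfy $\sum_ku_ku_k^T=1$. Put $p_{kl}=\det(u_k,u_l)^2$, so that $\sum_lp_{kl}=|u_k|^2$. We measure all masses in units of $m_{H^\pm}$. For two doublets and any number of neutral singlets, Eqs.~(23a) and (23b) of Ref.~\cite{GLOO} then read
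\be
16\pi^2v^2\Delta\rho_S=\sum_{k<l}p_{kl}\big[F(1,\mu_k^2)+F(1,\mu_l^2)-F(\mu_k^2,\mu_l^2)\big]\,,
\ee
where
\be
F(x,y)=\frac{x+y}{2}-\frac{xy}{x-y}\ln\frac xy=\frac12\int_0^\infty dt\,t^2\Big(\frac1{t+x}-\frac1{t+y}\Big)^2 .\label{F}
\ee
By the integral form, the square bracket equals $\int dt\,t^2d_kd_l$, with $d_k=(t+1)^{-1}-(t+\mu_k^2)^{-1}$. The Cauchy--Binet formula gives $\sum_{k<l}p_{kl}d_kd_l=\det\sum_kd_ku_ku_k^T$. Therefore
\be
16\pi^2v^2\Delta\rho_S=\int_0^\infty dt\,t^2\det\Big[\frac1{t+1}-G(t)\Big]\,,\label{det}
\ee
where $G(t)$ is the $(\varphi_1,\varphi_2)$ block of $(t+\mathcal M^2)^{-1}$, and $G(0)=G$.

Split $\mathcal M^2$ into the $(\varphi_1,\varphi_2)$ block $\mathsf a$, the block $\mathsf c>0$ of the other fields, and the mixing block $\mathsf b$. For $t\ge0$ we have the matrix inequality
\be
G(t)^{-1}=t+\mathsf a-\mathsf b\,(t+\mathsf c)^{-1}\mathsf b^T\ge t+\mathsf a-\mathsf b\,\mathsf c^{-1}\mathsf b^T=t+G^{-1}.
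\ee
Now suppose that $r>2$. Since $\lambda_1^2+\lambda_2^2=2/r^2$, we have $\lambda_1+\lambda_2\le2/r<1$. The matrix in Eq.~(\ref{det}) is then bounded below by the positive matrix $(t+1)^{-1}-(t+G^{-1})^{-1}$. The determinant is monotone on positive matrices, so
\be
\det\Big[\frac1{t+1}-G(t)\Big]\ge\frac{(1-\lambda_1)(1-\lambda_2)}{(1+t)^2(1+\lambda_1t)(1+\lambda_2t)}\,.
\ee
In the denominator, $(1+\lambda_1t)(1+\lambda_2t)\le(1+t/r)^2$. In the numerator,
\be
2(1-\lambda_1)(1-\lambda_2)=(1-\lambda_1-\lambda_2)^2+1-\frac2{r^2}\ge2\Big(1-\frac1r\Big)^2 .
\ee
The determinant is thus at least $[(t+1)^{-1}-(t+r)^{-1}]^2$. By Eq.~(\ref{F}), the integral in Eq.~(\ref{det}) is at least $2F(1,r)$. Restoring the unit of mass gives Eq.~(\ref{rho}). Equality holds when $\varphi_1$ and $\varphi_2$ are degenerate and do not mix.

\begin{thebibliography}{99}
\bibitem{HFLAV} Heavy Flavor Averaging Group, online averages of $R(D)$ and $R(D^*)$ for CKM 2025 and ICHEP 2026 (preliminary), \texttt{hflav-eos.web.cern.ch/hflav-eos/semi/}.
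\bibitem{Shi} X.~Shi, arXiv:2610.17653.
\bibitem{Cline} J.~M.~Cline, arXiv:1512.02210.
\bibitem{IguroTobe} S.~Iguro and K.~Tobe, arXiv:1708.06176.
\bibitem{Iguro22} S.~Iguro, arXiv:2201.06565.
\bibitem{BIZ} M.~Blanke, S.~Iguro and H.~Zhang, arXiv:2202.10468.
\bibitem{IKW} S.~Iguro, T.~Kitahara and R.~Watanabe, arXiv:2405.06062.
\bibitem{Iguro23} S.~Iguro, arXiv:2302.08935.
\bibitem{GM} D.~Guadagnoli and R.~N.~Mohapatra, arXiv:1008.1074, and references therein.
\bibitem{BBGH} M.~Blanke, A.~J.~Buras, K.~Gemmler and T.~Heidsieck, arXiv:1111.5014.
\bibitem{IMOS} S.~Iguro, Y.~Muramatsu, Y.~Omura and Y.~Shigekami, arXiv:1804.07478.
\bibitem{BDLP} G.~C.~Branco, D.~Das, M.~Levy and P.~B.~Pal, arXiv:2004.11291.
\bibitem{EFK} K.~Ezzat, G.~Faisel and S.~Khalil, \textit{Investigating $R_D$ and $R_{D^*}$ anomalies in a Left-Right model with an Inverse Seesaw}, arXiv:2204.10922.
\bibitem{NTZ} U.~Nierste, M.~Tabet and R.~Ziegler, arXiv:1912.11501.
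\bibitem{PDG} S.~Navas et al. (Particle Data Group), Phys.\ Rev.\ D \textbf{110}, 030001 (2024).
\bibitem{LHCb} LHCb Collaboration, arXiv:1703.02508.
\bibitem{BelleK} Belle and Belle II Collaborations, arXiv:2603.24437.
\bibitem{BZ} P.~Ball and R.~Zwicky, arXiv:hep-ph/0406232.
\bibitem{FLAG} Flavour Lattice Averaging Group, arXiv:2411.04268.
\bibitem{BelleLFV} Belle Collaboration, arXiv:2301.10989, arXiv:2108.11649 and arXiv:2212.04128.
\bibitem{BBJ} F.~Beaujean, C.~Bobeth and S.~Jahn, arXiv:1508.01526.
\bibitem{GI} I.~F.~Ginzburg and I.~P.~Ivanov, arXiv:hep-ph/0508020.
\bibitem{GLOO} W.~Grimus, L.~Lavoura, O.~M.~Ogreid and P.~Osland, arXiv:0711.4022.
\end{thebibliography}

\end{document}
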